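# Mutation of character varieties is a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tillmann proved that mutating a 3-manifold preserves the birational type of certain components of the variety of mutation-invariant characters. We give a short proof by linear algebra, which writes the mutant character explicitly in terms of the original one. The only denominator is a Gram determinant, and such a determinant is non-zero exactly under Tillmann's hypothesis. One computation covers all cases of the theorem and gives an isomorphism of explicit Zariski open sets.

## 1. The theorem

Let $M$ be a 3-manifold, $S\subset M$ a connected, two-sided, properly embedded surface, and $\tau$ a homeomorphism of $S$. The *mutant* $M^\tau$ is obtained by cutting $M$ along $S$ and regluing by $\tau$. As usual for character varieties, fundamental groups are assumed finitely generated. Put $\pi=\pi_1(S)$, and write $\tau$ also for an induced automorphism of $\pi$. We consider two cases:

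* **(P)** $G=\mathrm{PSL}_2(\mathbb C)$, and $S$ may or may not separate.
* **(S)** $G=\mathrm{SL}_2(\mathbb C)$, and $S$ separates.

Let $X_\tau(M)$ be the closed subset of the $G$-character variety of $M$ defined by $\chi(\tau s)=\chi(s)$ for all $s\in\pi$. A representation into $G$ is *irreducible* if its image fixes no point of $\mathbb P^1$. Call it *good* if it is irreducible and the centraliser of its image is the centre of $G$. In case (S), good just means irreducible.

Let $U(M)\subset X_\tau(M)$ consist of the characters of representations whose restriction to $\pi$ is good. Define $X_\tau(M^\tau)$ and $U(M^\tau)$ in the same way.

**Theorem.** *In cases (P) and (S), the sets $U(M)\subset X_\tau(M)$ and $U(M^\tau)\subset X_\tau(M^\tau)$ are Zariski open, and there is a biregular isomorphism $\mu\colon U(M)\to U(M^\tau)$.*

*Consequently, every irreducible component of $X_\tau(M)$ that meets $U(M)$ is birationally equivalent to an irreducible component of $X_\tau(M^\tau)$.*

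### Previous work

The last assertion is the main result of Tillmann [Ti04]. Case (P) is his Proposition 1 and case (S) is his Proposition 2. He states these for $M$ irreducible, $S$ essential and $\tau$ an orientation-preserving involution. We do not need those assumptions. The result builds on Ruberman [Ru], Cooper–Long [CL] and Tillmann's earlier paper [Ti00]. Later work, such as [TY, §2.3], quotes the result, and I know of no other proof of it.

It is easy to match the representations of $M$ with those of $M^\tau$. We use the same bijection as [CL] and [Ti04], in Step 1 below. The work lies in showing that the induced map of characters is birational and takes components to components. The proof in [Ti04] does this in three parts.

1. Case (S) rests on the birationality argument of [Ti00, pp. 567–568].
2. For separating $S$ in case (P), that argument is run again using Lemma 4.1 of Boyer–Zhang [BZ].
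3. For non-separating $S$, both varieties are mapped to the character variety of the cut-open manifold, and an extension lemma shows that these maps have degree one. This uses [BZ, Lemma 4.1] again, a calculation of the irreducible representations of the free group of rank two with non-trivial centraliser, and the theorem that maps of degree one are birational.

### What is new

All three parts are replaced by one explicit formula, (4)–(5) below. The proof needs no degree or codimension argument and no auxiliary character variety. It does not use the geometry of representation varieties.

The formula is valid on all of $U(M)$, including singular points and points where components meet. The matching of components is therefore automatic. In case (S), [Ti04] already describes the map as an isomorphism away from the characters that are reducible on $S$. In case (P), its stated conclusion is birational equivalence.

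Recovering matrix entries from traces through a Gram matrix is a classical device in the study of fields of definition [Vi], [MR, §3.2]. Our observation is that, in a basis taken from the surface group, it also recovers the regluing map.

### Background used

In case (P) we identify $G$ with $\mathrm{SO}_3(\mathbb C)$ through its action on $\mathfrak{sl}_2\cong\mathbb C^3$. Thus $G$ is a matrix group in both cases, and we put $\chi_\rho=\operatorname{tr}\rho$. Since $\operatorname{tr}\operatorname{Ad}g=(\operatorname{tr}g)^2-1$, this differs from the usual $\mathrm{PSL}_2$-character only by a constant. Homomorphisms and characters are extended linearly to group rings.

We use two basic facts. See [CS, §§1.4–1.5] for $\mathrm{SL}_2$, and [HP, Theorem 1.3, Proposition 2.2 and §3.3] for $\mathrm{PSL}_2$.

* **(F1)** The character variety of a finitely generated group $\Gamma$ is an affine algebraic set. Its points are the characters, and its coordinate ring is generated by the functions $\chi\mapsto\chi(\gamma)$, $\gamma\in\Gamma$.
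* **(F2)** Two irreducible representations with the same character are conjugate in $G$.

Remark 1 also proves the case of (F2) that we need.

## 2. Bases from the surface group

Define a space $V$ of matrices, an action $g\cdot v$ of $G$ on $V$, a constant $c$ and a subset $E$ of the group ring $\mathbb Z[\pi]$ as follows.

| Case | $V$ | $d=\dim V$ | $g\cdot v$ | $c$ | $E$ |
|---|---|---|---|---|---|
| (P) | $\mathfrak{so}_3(\mathbb C)$ | 3 | $gvg^{-1}$ | 1 | $\{s-s^{-1}: s\in\pi\}$ |
| (S) | $M_2(\mathbb C)$ | 4 | $gv$ | 2 | $\pi$ |

As a $G$-module, $V$ is $\mathbb C^3\cong\mathfrak{sl}_2$ in case (P) and $\mathbb C^2\oplus\mathbb C^2$ in case (S). So the trace of $g$ acting on $V$ is $c\operatorname{tr}g$. Every representation $\sigma\colon\pi\to G$ maps $E$ into $V$. In case (P) this holds because $g-g^{-1}=g-g^{\mathsf t}$ is skew-symmetric.

The form $\operatorname{tr}(vw)$ is non-degenerate on $V$. Hence $e_1,\dots,e_d\in V$ form a basis if and only if the Gram matrix $H=(\operatorname{tr}(e_ie_j))$ is invertible. In that basis, a linear map $L\colon V\to V$ has matrix

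$$
H^{-1}\big(\operatorname{tr}(e_i\,L(e_j))\big)_{i,j}. \tag{1}
$$

To see this, write $L(e_j)=\sum_l m_{lj}e_l$, multiply by $e_i$ and take traces.

**Lemma.** *A representation $\sigma\colon\pi\to G$ is good if and only if $\sigma(E)$ spans $V$.*

*Proof.* In case (S) this is Burnside's theorem for $n=2$: a subgroup of $\mathrm{GL}_n(\mathbb C)$ is irreducible if and only if it spans $M_n(\mathbb C)$.

In case (P), let $K=\sigma(\pi)$ and let $W$ be the span of $\sigma(E)$. It is a $K$-invariant subspace of $V$.

Suppose $W=V$. An element of $G$ that centralises $K$ acts trivially on $V$, so it is trivial. If $K$ fixed a point $\ell\in\mathbb P^1$, it would preserve the line in $\mathbb C^3=\mathfrak{sl}_2$ of nilpotent matrices that kill $\ell$. Every matrix in $W=\mathfrak{so}_3$ would then preserve this line. But $\mathfrak{so}_3$ preserves no line in $\mathbb C^3$. So $\sigma$ is good.

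Conversely, suppose $\sigma$ is good. If $W=0$, then $g^2=1$ for all $g\in K$. So $K$ is abelian and lies in its own centraliser. It is therefore trivial, contradicting irreducibility.

If $\dim W$ is 1 or 2, then $W$ or $W^\perp$ is a $K$-invariant line in $V\cong\mathfrak{sl}_2$ (compare [HP, §3.2]). Let the traceless $2\times2$ matrix $y$ span this line. If $y$ is singular, then $K$ fixes $\ker y\in\mathbb P^1$. If $y$ is invertible, it defines a non-trivial element of $\mathrm{PGL}_2(\mathbb C)=G$ that centralises $K$. Both are impossible, so $W=V$. ∎

## 3. Proof of the theorem

By van Kampen's theorem, $\pi_1(M)=\Gamma_{\mathrm{id}}$ and $\pi_1(M^\tau)=\Gamma_\tau$, where

$$
\Gamma_\theta=
\begin{cases}
\langle A,B\mid \beta(s)=\alpha(\theta s),\ s\in\pi\rangle & \text{if $S$ separates,}\\
\langle A,k\mid \beta(s)=k^{-1}\alpha(\theta s)\,k,\ s\in\pi\rangle & \text{otherwise.}
\end{cases}
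$$

Here $A$ and $B$, or $A$ alone, are the fundamental groups of the pieces of the cut-open manifold. The maps $\alpha\colon\pi\to A$ and $\beta$ come from the two copies of $S$. We map $\pi$ into both groups by $\alpha$, and omit $\alpha$ from the notation. Using $\beta$ would give the same sets $X_\tau$ and $U$, because $\beta$ is conjugate to $\alpha\theta$.

### Step 1: the bijection of representations

Let $R_\theta$ be the set of representations $\rho\colon\Gamma_\theta\to G$ whose restriction $\sigma$ to $\pi$ is good and has the same character as $\sigma\tau$. The characters of the elements of $R_{\mathrm{id}}$ form $U(M)$, and those of the elements of $R_\tau$ form $U(M^\tau)$.

For $\rho\in R_\theta$, (F2) gives $x\in G$ with

$$
\sigma(\tau s)=x\,\sigma(s)\,x^{-1}\qquad(s\in\pi). \tag{2}
$$

Since $\sigma$ is good, $x$ is unique in case (P) and unique up to sign in case (S). For $\rho\in R_{\mathrm{id}}$, define $\rho'$ on $a\in A$, and on $b\in B$ or on $k$, by

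$$
\rho'(a)=\rho(a),\qquad \rho'(b)=x\rho(b)x^{-1},\qquad \rho'(k)=x\rho(k). \tag{3}
$$

In case (S) there is no $k$, so the sign of $x$ does not matter. By (2), $\rho'$ satisfies the relations of $\Gamma_\tau$. The restriction $\sigma$ is unchanged, and hence so is $x$. Thus $\rho\mapsto\rho'$ is a bijection $R_{\mathrm{id}}\to R_\tau$. Its inverse is given by (3) with $x^{-1}$ in place of $x$.

### Step 2: openness

For $u=(u_1,\dots,u_d)\in E^d$ and $\chi\in X_\tau(M)$, put $H=(\chi(u_iu_j))_{i,j}$. Let $U_u\subset X_\tau(M)$ be the open set where $\det H\ne0$.

If $\chi=\chi_\rho$, then $H$ is the Gram matrix of the vectors $e_i=\rho(u_i)\in V$. So $\chi\in U_u$ exactly when these vectors form a basis. By the Lemma, $U(M)=\bigcup_u U_u$, which is open. The same argument applies to $M^\tau$.

### Step 3: the formula

Let $\chi=\chi_\rho\in U_u$. By (2), conjugation by $x$ takes $e_j=\rho(u_j)$ to $\rho(\tau u_j)$. By (1), the action of $\rho(\gamma)$ on $V$ and the map $v\mapsto xvx^{-1}$ therefore have the respective matrices

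$$
N(\gamma)=H^{-1}\Big(\chi\big(u_i\,(\gamma\cdot u_j)\big)\Big)_{i,j},
\qquad
T=H^{-1}\Big(\chi\big(u_i\,\tau(u_j)\big)\Big)_{i,j}. \tag{4}
$$

Here $\gamma\cdot u_j$ means $\gamma u_j\gamma^{-1}$ in case (P) and $\gamma u_j$ in case (S). Since $\operatorname{tr}(e_ix^{-1}e_jx)=\operatorname{tr}(xe_ix^{-1}e_j)$, we also have

$$
T^{-1}=H^{-1}\Big(\chi\big(\tau(u_i)\,u_j\big)\Big)_{i,j}.
$$

So all entries of $N(\gamma)$, $T$ and $T^{-1}$ are regular functions of $\chi\in U_u$.

By (3), $\rho'$ acts on $V$ through the matrices

$$
a\mapsto N(a),\qquad b\mapsto T\,N(b)\,T^{-1},\qquad k\mapsto T\,N(k). \tag{5}
$$

For $b$, this uses the identity $(xgx^{-1})\cdot v=x\big(g\cdot(x^{-1}vx)\big)x^{-1}$, which holds in both cases. The letter $k$ occurs only in case (P), where $T$ is the matrix of the action of $x$.

Write any $w\in\Gamma_\tau$ as a word in the generators. Then $c\,\chi_{\rho'}(w)$ is the trace of the corresponding product of the matrices (5), with $k^{-1}\mapsto N(k^{-1})T^{-1}$. Hence $\chi_{\rho'}(w)$ depends only on $\chi$, and is a regular function on each $U_u$. By (F1), the rule $\mu(\chi_\rho)=\chi_{\rho'}$ defines a regular map $U(M)\to U(M^\tau)$.

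The same computation applies to the inverse bijection of Step 1, with $T$ and $T^{-1}$ exchanged. It gives a regular inverse of $\mu$.

### Step 4: components

Let $C$ be an irreducible component of $X_\tau(M)$ that meets the open set $U(M)$. Then $C\cap U(M)$ is open and dense in $C$, and is an irreducible component of $U(M)$. Its image under the isomorphism $\mu$ is an irreducible component of the open set $U(M^\tau)$. That image is therefore open and dense in an irreducible component of $X_\tau(M^\tau)$. ∎

## 4. Remarks

**1. A proof of (F2) for good representations.** Let $\sigma\colon\pi\to G$ be good, and let $\sigma'$ have the same character. By the Lemma, choose $u\in E^d$ so that the $\sigma(u_i)$ form a basis of $V$. The $\sigma'(u_i)$ have the same Gram matrix, so they also form a basis. By (1), $\sigma(s)$ and $\sigma'(s)$ act by the same matrix in these respective bases. So an isometry of $V$ intertwines the two actions.

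In case (P), this isometry or its negative lies in $\mathrm{SO}(V)=G$. In case (S), we get $\sigma\oplus\sigma\cong\sigma'\oplus\sigma'$, hence $\sigma\cong\sigma'$, and an intertwiner can be scaled to have determinant one.

**2. Trace fields.** The formulas for $\mu$ and $\mu^{-1}$ have rational coefficients. So the values of $\chi$ and of $\mu(\chi)$ generate the same field, for every $\chi\in U(M)$. For hyperbolic holonomies in case (P), this is the mutation invariance of the invariant trace field, due to Neumann and Reid [NR].

**3. Why $S$ must separate in case (S).** For $\mathrm{SL}_2$ and non-separating $S$, the matrix $x\rho(k)$ in (3) is defined only up to sign. The theorem itself fails there, as Tillmann shows with the figure-eight knot complement and its sister [Ti04, §3.4].
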